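\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Optimal Rates for Reconstruction from Noisy Substrings}
\author{Claude}
\date{Autonomous unpublished manuscript}
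\maketitle

\begin{abstract}
A message is stored in $k$ strands of length $n$ and is read as an unordered collection of substrings, which have a prescribed minimum length and overlap and contain up to $e$ substitutions each. For logarithmic read lengths we determine the optimal asymptotic rate for every $e=o(\log(nk))$, outside a narrow critical window. This closes the gap left by Wei, Schwartz and Ge for exponentially many strands, where in general neither of their bounds is tight. Our codes have deterministic polynomial-time encoders and decoders, and recover the strands from every noisy trace, with no reliability assumption. For one strand we show that $e=o(\log n)$ is necessary, and we find the order of the rate lost to noise. For a constant fraction of errors per read, we determine the optimal rate in the limit of large alphabets.
\end{abstract}

\begin{IEEEkeywords}
DNA storage, sequence reconstruction, substitution errors, substring distant sequences, pilot symbols.
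\end{IEEEkeywords}

\section{Introduction}

In a sequence reconstruction problem, a sequence must be recovered from observations that each show only a part, or a corrupted version, of it \cite{Lev01}. In DNA-based storage the observations are \emph{reads}: short, noisy substrings of the stored strands, delivered without their positions. Since the strands can be designed, one asks for the largest rate at which the reads still determine the message.

Two extreme models have received most attention. In the first, all substrings of a given length are read. Codes for it were built from repeat-free and substring distant sequences by Gabrys and Milenkovic \cite{GM19}, Elishco \emph{et al.} \cite{EGYM21}, and Marcovich and Yaakobi \cite{MY21}. In the second, the torn-paper channel, reads do not overlap. It was studied for random tears by Shomorony and Vahid \cite{SV21} and in the worst case by Bar-Lev \emph{et al.} \cite{BMYY23}. Recent work gives capacity-achieving schemes for random tears \cite{LR26a,XW26} and the capacity under random tears and random noise \cite{LR26b}. Those results concern average error probability, whereas we require zero error.

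Yehezkeally \emph{et al.} \cite{YBMY23} joined the two extremes by prescribing a minimum read length $L$ and a minimum overlap $W$. Wei, Schwartz and Ge \cite{WSG24} then allowed a fixed number $e$ of substitutions in every read. Their codes locate all reads, so majority voting returns the strands provided that the majority is right at each position. Their rates are asymptotically optimal when $\log k=o(n)$. When $\log k=\Theta(n)$, their lower and upper bounds meet only in special cases.

We work in the model of \cite{WSG24}, and obtain the following results.
\begin{enumerate}
\item We give one formula for the optimal rate of binary codes, for one strand or many, and for all $e=o(\log(nk))$ (Theorem~\ref{thm:main}). It is attained in polynomial time by codes that locate every read and also correct all the errors.
\item For one strand, we prove that the noiseless rate is attainable if and only if $e=o(\log n)$. For $e\geq2$ and overlap proportional to $L$, the least possible loss is $\Theta(\frac eL\log\frac Le)$ (Theorem~\ref{thm:single}).
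\item For a constant fraction of errors per read, we prove a Singleton-type bound and show that it is tight up to $O(1/\log q)$ over an alphabet of size $q$ (Theorem~\ref{thm:large}).
\item We encode $(L,d)$-substring distant sequences with $L=\log n+(d+1)\log\log n+O(1)$ (Corollary~\ref{cor:sd}).
\end{enumerate}

Several ingredients come from earlier work. Interleaving data with known pilot symbols is the idea of \cite{SV21}. It was analyzed in the worst case in \cite{BMYY23}, where the lack of an efficient encoder was pointed out. Locating a read by an index together with its overlap underlies \cite{YBMY23,WSG24}, and decoded symbols serve as a positional reference in \cite{LR26a,XW26}. Our encoder applies the method of conditional expectations \cite{AS16} to a small sample space of limited independence \cite{Jof74}. Our upper bounds combine the counting of multisets from \cite{YBMY23,WSG24} with Singleton's puncturing argument.

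\section{Preliminaries}

Write $[n]=\{0,\ldots,n-1\}$ and $y^+=\max\{y,0\}$. Intervals $[a,b)$ consist of integers, and $\log$ is to base $2$. The alphabet $\Sigma$ has size $q$, with $q=2$ unless stated otherwise. For a set $A$ of positions, $\vx_A$ is the restriction of $\vx$ to $A$. We call $\vx_{p+[L]}$ the \emph{window} at $p$. Hamming distance is denoted by $d_H$, and $V(L,t)=\sum_{i\leq t}\binom Li$. Throughout, $0\leq W<L\leq n$, $L\geq2$, and
\[ N=nk,\qquad h=\log_qN,\qquad P=L-W. \]
Let $B(M,\ell)$ be the number of multisets of $M$ words of length $\ell$. From $\binom ab\leq(3a/b)^b$ we get
\begin{equation}\label{eq:multi}
\log_qB(M,\ell)=\log_q\binom{M+q^\ell-1}{M}\leq M\left((\ell-\log_qM)^++\log_q6\right).
\end{equation}

\subsection{Traces and codes}

A \emph{trace} of $\vx\in\Sigma^n$ is a multiset of substrings $\vx_{i_j+[L_j]}$, called reads, such that $0=i_0<i_1<\cdots$, the last read ends where $\vx$ ends, $L_j\geq L$, and $i_j+L_j-i_{j+1}\geq W$. For $W=0$ consecutive reads may abut. An \emph{erroneous trace} is obtained by changing at most $e$ symbols in each read.

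Let $\cX_{n,k}$ be the set of multisets of $k$ strands from $\Sigma^n$. An erroneous trace of such a multiset is the union of one erroneous trace of each strand. A code is a set $\cC\subseteq\cX_{n,k}$, with a fixed numbering of the strands of each codeword. Its rate is $\log|\cC|/\log|\cX_{n,k}|$.

\begin{definition}
A code is \emph{locating} if a decoder can assign to every read, in any erroneous trace of any codeword, its strand and starting position. It is \emph{correcting} if no two codewords have a common erroneous trace. It is \emph{strong} if it is both locating and correcting.
\end{definition}

Locating codes are the $(L,W,e)$-trace reconstruction codes of \cite{WSG24}. A code of any of the three kinds is correcting for $e=0$, and keeps its kind if $e$ is decreased or if $L$ or $W$ is increased. When no code of some kind exists, we take the largest size to be $1$.

Given a trace of a strand, call $p$ \emph{visible} if $[p,p+L)$ lies inside a read. Clearly $0$ and $n-L$ are visible.

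\begin{lemma}\label{lem:chain}
If $0\leq p<n-L$, then some $p'$ with $p<p'\leq p+P$ is visible.
\end{lemma}
\begin{IEEEproof}
Take the largest $j$ with $i_j\leq p+P$. If read $j$ is the last one, then $i_j+L_j=n>p+L$. Otherwise $i_j+L_j\geq i_{j+1}+W>p+L$. In both cases $p'=\max\{i_j,p+1\}$ is visible.
\end{IEEEproof}

\subsection{Earlier bounds}

The main regime of \cite{YBMY23,WSG24} is
\begin{equation}\label{eq:regime}
L=\lceil ah\rceil,\qquad W=\lceil\gamma L\rceil,\qquad a>1,\qquad 0\leq a\gamma\leq1,
\end{equation}
with $a$ and $\gamma$ fixed. Put
\[ R_0=\frac{1-1/a}{1-\gamma},\qquad L^*=(n-W)\bmod P. \]
For $k=1$ and $e=0$, the optimal rate is $R_0+o(1)$ \cite{YBMY23}. For $k=1$, fixed $e$ and $\gamma>0$, the locating codes of \cite[Sec.~IV]{WSG24} have rate $R_0-\Theta((\log n)^{-1/2+\epsilon})$, for any fixed $0<\epsilon<1/2$.\footnote{For $\gamma=0$ the gap is stated there as $O(1/\log n)$. The marker of length $\lceil\sqrt{\log n}\rceil$ in each block of that construction makes it $\Theta(1/\sqrt{\log n})$.} For $\log k=\kappa n$ with $0<\kappa<1$ and fixed $e$, it is shown in \cite[Sec.~V]{WSG24} that the optimal rate $R^*$ satisfies
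\begin{equation}\label{eq:old}
\frac{1-a\gamma\kappa}{1-\kappa}R_0-o(1)\leq R^*\leq\frac{1-a\gamma\kappa}{1-\kappa}R_0+\frac{(1-R_0)L^*}{(1-\kappa)n}+o(1).
\end{equation}
The upper bound is attained there when $W=0$ and $L^*\leq L-(1+\epsilon)h$.

\subsection{The rate function}

All our answers are expressed through one function. Let $T=P+2e$, and write $n-W=mT+\rho$ with $0\leq\rho<T$. For real $t\geq W$ define
\begin{equation}\label{eq:Phi}
\Phi_e(t)=m\lambda+\min\{\rho,\lambda\},\qquad\text{where }\lambda=(L-2e-t)^+.
\end{equation}
For $t<W$ put $\Phi_0(t)=n-t$. These functions are continuous and nonincreasing, with slopes of absolute value at most $m+1\leq2n/P$. When $e=0$ we have $T=P$, $\rho=L^*$ and $m\geq1$. Table~\ref{tab} compares our results with those of \cite{WSG24}.

\begin{table}[t]
\caption{Summary of results. Constant terms are omitted in the first two rows.}\label{tab}
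\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\hline\hline
Quantity & In \cite{WSG24} & Here & Ref.\\
\hline
$L-\log n$ for $(L,d)$-SD encoding, $d\geq5$ & $(6d+7)\log\log n$ & $(d+1)\log\log n$ & Cor.~\ref{cor:sd}\\
$W-h$ sufficient for rate $1-o(1)$ & $(24e+13)\log h$ & $(4e+2)\log h$ & Cor.~\ref{cor:overlap}\\
Errors tolerated at rate $R_0$, $k=1$ & fixed $e$ & exactly $e=o(\log n)$ & Thm.~\ref{thm:single}\\
Gap to $R_0$, $k=1$, $\gamma>0$, fixed $e\geq2$ & $(\log n)^{-1/2+\epsilon}$ & $\Theta(\frac{\log\log n}{\log n})$, optimal & Thm.~\ref{thm:single}\\
Rate for $\log k=\kappa n$ & bounds \eqref{eq:old} & exact & Cor.~\ref{cor:gap}\\
Rate for $e=\delta L$, $q\to\infty$ & not treated & exact (correcting codes) & Thm.~\ref{thm:large}\\
\hline\hline
\end{tabular}
\end{table}

\section{Encoding of Masked Substring Distant Sequences}

A sequence is \emph{$(L,d)$-substring distant (SD)} if its windows at distinct positions are at distance at least $d$. Our decoder will know only some coordinates of the window it is looking for, so we need a version of this property that refers to those coordinates.

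\begin{definition}
Let $\cA\subseteq[N-L+1]$, and for each $p\in\cA$ let $K_p\subseteq[L]$ be a \emph{mask} of size $g$. An ordered pair $(p,p')$ of distinct elements of $\cA$ is \emph{bad} for $\vx$ if $d_H(\vx_{p+K_p},\vx_{p'+K_p})<d$. The sequence $\vx$ is \emph{masked $d$-distant} if it has no bad pair.
\end{definition}

Let $F=\lceil N/L^2\rceil$. Divide $[FL^2]$ into consecutive \emph{chunks} of length $L$, and group these into $F$ \emph{frames} of $L$ chunks each. Frame $i$ of $\vx$ is denoted by $\vx^{(i)}$. For each chunk $j$ we are given a subspace $Q_j\subseteq\F_2^L$ whose words vanish at all positions outside $[N]$. Let $\cQ_i$ be the product of the $Q_j$ over the chunks of frame $i$.

Identify $\F_2^L$ with the field of order $2^L$. Let $\cR$ be a Reed--Solomon code of length $L$ and dimension $4$ over this field, viewed as a set of frames. Any four chunks of a uniform element of $\cR$ are independent and uniform.

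Fix linear surjections $\F_2^L\to Q_j$, and let $\cM_i\subseteq\cQ_i$ be the image of $\cR$ when they are applied chunk by chunk. Then $\dim\cM_i\leq4L$, and any four chunks of a uniform element of $\cM_i$ are independent and uniform in their spaces $Q_j$. Fix a complement $\cN_i$, so that $\cQ_i=\cM_i\oplus\cN_i$.

A pair $(p,p')$ \emph{belongs} to the frame containing position $\max\{p,p'\}+L-1$. Let $X_i$ count the bad pairs that belong to frame $i$, with $X_F=0$. We write $\E_i$ for expectation when frames $0,\ldots,i-1$ are fixed and all later bits are independent and uniform.

\begin{construction}\label{con:enc}
The message is $(\vv_0,\ldots,\vv_{F-1})$ with $\vv_i\in\cN_i$. For $i=0,\ldots,F-1$, given the earlier frames, put
\[ \Psi_i(\vz)=\E_i\left[X_i+2X_{i+1}\mid\vx^{(i)}=\vz\right], \]
and make two choices, breaking ties lexicographically.
\begin{enumerate}
\item Choose the \emph{offset} $\vu_i\in\cR$ to minimize the average of $\Psi_i$ over $\vu_i+\cM_i$.
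\item Choose $\vx^{(i)}\in\vu_i+\vv_i+\cM_i$ to minimize $\Psi_i$.
\end{enumerate}
Output the first $N$ bits of $\vx$.
\end{construction}

\begin{theorem}\label{thm:enc}
Suppose that $2^g>8L^2N\,V(L,d-1)$. Then Construction~\ref{con:enc} injectively encodes at least $\sum_j\dim Q_j-4LF$ bits into masked $d$-distant sequences. Moreover, $\vx^{(i)}\in\vu_i+\cQ_i$, where $\vu_i$ depends only on the earlier frames. The offsets, the encoder and its inverse are computable in time polynomial in $N$ and $2^L$.
\end{theorem}
\begin{IEEEproof}
Put $\mu=2L^2N\,V(L,d-1)2^{-g}<1/4$. Consider a pair whose later window consists of unfixed bits. Take the $g$ sums $x_{p+j}+x_{p'+j}$, $j\in K_p$, in increasing order of $j$. Each contains a uniform bit that occurs in no earlier sum, so the sums are independent and uniform. Hence the pair is bad with probability at most $V(L,d-1)2^{-g}$.

At most $2L^2N$ pairs belong to a frame. If a pair belongs to frame $i+1$, its later window lies in frames $i$ and $i+1$. Therefore $\E_0X_0\leq\mu$, and $\E_iX_{i+1}\leq\mu$ whatever the first $i$ frames are.

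We show by induction that $\E_iX_i\leq2\mu$. If this holds for $i$, then the average of $\Psi_i$ over all frames $\vz$ is at most $4\mu$. The function $\Psi_i$ is a sum of terms, one per pair, each depending on at most four chunks of $\vz$. So its average under any distribution is determined by the marginals on four chunks. This has two consequences.

First, the sum of independent uniform elements of $\cR$ and $\cM_i$ has uniform marginals on any four chunks. Thus the average of $\Psi_i$ over $\vu_i+\cM_i$ is at most $4\mu$. Second, adding $\vv_i\in\cQ_i$ does not change these marginals for the uniform distribution on $\vu_i+\cM_i$. Thus the average over $\vu_i+\vv_i+\cM_i$ is also at most $4\mu$.

It follows that $\Psi_i(\vx^{(i)})\leq4\mu<1$. The integer $X_i$ is determined by frames $0,\ldots,i$, so $X_i=0$. Also $\E_{i+1}X_{i+1}\leq2\mu$, which completes the induction. The output therefore has no bad pair.

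Given the output, we recompute the offsets in order, and find $\vv_i$ as the $\cN_i$-component of $\vx^{(i)}-\vu_i$. The omitted bits of the last frame equal those of its offset. Finally, each term of $\Psi_i$ is evaluated by enumerating at most $2^{2L}$ assignments, and $|\cM_i|\leq|\cR|=2^{4L}$. This gives the running time.
\end{IEEEproof}

Take $N=n$, $\cA=[n-L+1]$ and $K_p=[L]$, and let each $Q_j$ be as large as allowed. We obtain the following.

\begin{corollary}\label{cor:sd}
If $2^L>8L^2n\,V(L,d-1)$ and $L=O(\log n)$, then $(L,d)$-SD sequences of length $n$ can be encoded in polynomial time with $O(n/\log n)$ redundant bits. For fixed $d$, this applies with $L=\log n+(d+1)\log\log n+O(1)$.
\end{corollary}

\section{Reconstruction from Noisy Traces}

\subsection{The construction}

We view the $k$ strands as consecutive pieces of one sequence $\vx\in\Sigma^N$. Let $r=\log V(L,4e)$, and let $g$ be the least integer with $2^g>8L^2N2^r$. Thus
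\begin{equation}\label{eq:g}
h+3<g\leq h+r+2\log L+4.
\end{equation}
The plan is that whenever the decoder looks for the next read, the overlap and the pilots together show it $g$ coordinates of that read.

\begin{construction}\label{con:code}
Assume $g\leq L$. If $W>g$, replace $W$ by $g$; this only enlarges the set of traces and does not change $\Phi_0(g)$. Call $t\in[N]$ a \emph{data position} if it is not in the last chunk of a frame and $t'=t\bmod n$ satisfies
\begin{equation}\label{eq:data}
t'\geq W\qquad\text{and}\qquad(t'-W)\bmod P<L-g.
\end{equation}
All other positions of $[FL^2]$ are \emph{pilots}.

Starting from $\{0\}\subseteq\F_2^L$, repeatedly adjoin to the current subspace a word at distance more than $4e$ from it. This ends with a linear code $Q$ of minimum distance at least $4e+1$ and redundancy at most $r$. Let $Q_j$ consist of the words of $Q$ supported on the data positions of chunk $j$.

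Let $\cA$ be the set of $p$ for which $[p,p+L)$ lies within one strand. For $p\in\cA$ put
\[ K_p=[W]\cup\{j\in[W,L):((p\bmod n)+j-W)\bmod P\geq L-g\}. \]
Apply Construction~\ref{con:enc} with $d=4e+1$, and cut its output into $k$ strands.
\end{construction}

Since $[W,L)$ is one full period, $|K_p|=W+P-(L-g)=g$. For $j\in K_p\setminus[W]$, position $p+j$ is a pilot. If $p$ is the start of a strand, all of $p+K_p$ consists of pilots. On its pilots, frame $i$ agrees with the offset $\vu_i$.

\begin{theorem}\label{thm:code}
If $g\leq L$, then Construction~\ref{con:code} gives a strong code with
\[ \log|\cC|\geq k\Phi_0(g)-(2r+5)\frac NL-5L. \]
Encoding and decoding take time polynomial in $N$ and $2^L$.
\end{theorem}
\begin{IEEEproof}
Exactly $\Phi_0(g)$ positions of a strand satisfy \eqref{eq:data}. We lose at most $LF$ of them to the last chunks of the frames. We lose at most $r$ dimensions in each of at most $2N/L$ chunks, and $4LF$ more in Theorem~\ref{thm:enc}. Since $LF\leq N/L+L$, the encoder has the stated number of message bits.

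The decoder recovers the frames in order. It also maintains a list of \emph{placed} words. Each is a length-$L$ substring of a noisy read, labeled by its true position in $\vx$. Their positions increase, and together they cover an interval $[0,t)$, with $t=0$ initially. Suppose that frames $0,\ldots,i-1$ are known. The decoder computes $\vu_i$, and so knows all pilots up to the end of frame $i$.

\emph{Placing words.} Repeat the following while $t<\min\{N,(i+1)L^2-L\}$. If $n$ divides $t$, the only candidate position is $p=t$. Otherwise let $p_0=t-L$ be the position of the last placed word, and let the candidates be all $p\in\cA$ with $p_0<p\leq p_0+P$. By Lemma~\ref{lem:chain}, some candidate is visible.

Every candidate satisfies $p\leq t$, so the pilots in $[p,p+L)$ are known. If $n$ divides $t$, they give $\vx_{p+K_p}$ exactly. Otherwise $p+[W]$ lies within the last placed word, and the rest of $p+K_p$ consists of pilots. In both cases the decoder has an estimate $\vz_p$ with $d_H(\vz_p,\vx_{p+K_p})\leq e$.

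Now let $\vy$ be a length-$L$ substring of a noisy read, with true position $p'\in\cA$. If $p'=p$, then $d_H(\vy_{K_p},\vz_p)\leq2e$. If $p'\neq p$, then the masked distance property gives
\[ d_H(\vy_{K_p},\vz_p)\geq(4e+1)-2e>2e. \]
So a search finds a candidate $p$ and a word $\vy$ with $d_H(\vy_{K_p},\vz_p)\leq2e$, and any such $\vy$ has true position $p$. The decoder places it and sets $t=p+L$, which increases $t$.

\emph{Correcting the frame.} When the loop ends, all data positions of frame $i$ are covered. Those of any one chunk are covered by two placed words: the last that starts at or before the start of the chunk, and the next one if there is one. Together with the pilots, these give the chunk with at most $2e$ errors. The chunk lies in a known coset of $Q_j$, so it can be corrected. Hence frame $i$ is recovered.

In the end $\vx$, and with it the message, is known. In particular, distinct messages give distinct multisets, and the code is correcting. Windows at distinct positions of $\cA$ are at distance more than $4e$. So the first $L$ symbols of a noisy read are within distance $e$ of exactly one of them, which locates the read. All searches are polynomial in $N$ and $2^L$.
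\end{IEEEproof}

\subsection{A single strand}

We now show that the loss in Theorem~\ref{thm:code} has the right order.

\begin{theorem}\label{thm:single}
Let $k=1$ and assume \eqref{eq:regime}. There is $\delta_0>0$ such that the following hold for large $n$, with constants depending only on $a$ and $\gamma$.
\begin{enumerate}
\item If $1\leq e\leq\delta_0L$, there is a strong code of rate $R_0-O(\frac eL\log\frac Le)$ with polynomial-time encoding and decoding.
\item If $2\leq e\leq\delta_0L$, every strong code has rate at most $R_0-\Omega(\frac eL\log\frac Le)$. If $\gamma>0$, so does every locating code.
\item If $e\geq\delta L$ for a fixed $\delta$ with $0<2\delta<1-1/a$, every locating code has rate at most
\[ \frac1{1-\gamma}\left(1-\frac1{a(1-2\delta)}\right)+o(1). \]
\end{enumerate}
In particular, locating codes of rate $R_0-o(1)$ exist if and only if $e=o(\log n)$.
\end{theorem}
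\begin{IEEEproof}
Note that $P=\Theta(L)$ and $(L-\log n)/P=R_0+O(1/L)$.

1) We have $r\leq4e\log(L/e)$ and $\log L=O(e\log(L/e))$. By \eqref{eq:g}, $W\leq g=\log n+O(e\log(L/e))$, so $g\leq L$ if $\delta_0$ is small. By \eqref{eq:Phi}, $\Phi_0(g)\geq(n-W)(L-g)/P$. Theorem~\ref{thm:code} gives the claim.

For the other two parts let $M=\lfloor(n-L)/P\rfloor$. Use the trace consisting of the \emph{short reads} $[jP,jP+L)$, $j\in[M]$, and the \emph{tail} $[MP,n)$, whose length is less than $2L$. Here $M=n/P+O(1)$ and $\log M=\log n-\log L+O(1)$.

2) Put $U=L$ for a strong code and $U=W$ for a locating code. In each short read, apply an error pattern of weight at most $e$ to the last $U$ symbols. From the multiset of noisy short reads and the tail, the decoder finds the order of the reads. The codeword is then determined. For a strong code this holds by definition. For $U=W$ it holds because the tail and the first $P$ symbols of the short reads are clean and cover the strand. So the error patterns are determined too, and $|\cC|\,V(U,e)^M\leq2^{2L}B(M,L)$. By \eqref{eq:multi}, the rate is at most
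\[ R_0-\frac{\log V(U,e)-\log L-O(1)}{P}. \]
Since $U=\Theta(L)$, for small $\delta_0$ we have $\log V(U,e)\geq e\log(U/e)\geq0.9\,e\log(L/e)$. Since $e\log(L/e)\geq2\log(L/2)$, for large $n$ we have $\log L+O(1)\leq0.6\,e\log(L/e)$. The claim follows.

3) We may assume $e=\lceil\delta L\rceil$. For $E\subseteq[L]$ with $|E|=2e$, \emph{puncture} each short read by deleting its coordinates in $E$. Let $\vx^E$ be the ordered list of punctured reads of $\vx$, together with the tail.

Suppose that two codewords have the same tail and the same multiset of punctured reads. Match their short reads accordingly. Replace each matched pair by a word within distance $e$ of both that agrees with them outside $E$. This gives a common erroneous trace. The decoder orders it correctly for both codewords, so their lists $\vx^E$ coincide. Hence for a uniformly random codeword $\vx$, the entropy satisfies
\[ H(\vx^E)\leq2L+\log B(M,L-2e)\leq\left(\frac{1-2\delta-1/a}{1-\gamma}+o(1)\right)n. \]
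Shearer's lemma \cite{CGFS86} says that if a random set $A$, independent of $\vx$, contains each coordinate with probability at least $\theta$, then $\E_AH(\vx_A)\geq\theta H(\vx)$. For uniformly random $E$, each coordinate of $\vx$ appears in $\vx^E$ with probability at least $1-2e/L$. Dividing the last bound by $1-2e/L$ proves the claim.

The bound in 3) is smaller than $R_0$ by a positive constant. Together with 1), this gives the final statement.
\end{IEEEproof}

\section{Multi-Strand Reconstruction}

We prove the upper bound for all $q$ and $e$, since it is needed again in Section~\ref{sec:large}.

\begin{lemma}\label{lem:upper}
Let $q\geq2$ and $W\leq\min\{h,L-2e\}$. Every correcting code satisfies
\[ \log_q|\cC|\leq k\Phi_e(h)+O\left(\frac{N\log_qL}{P}\right), \]
with an absolute constant.
\end{lemma}
\begin{IEEEproof}
Let $T,m,\rho$ be as in \eqref{eq:Phi} and let $\lambda=(L-2e-h)^+$. We read all strands in the same way, grouping the reads into blocks. Each block has a \emph{core}: an interval contained in every read of the block that misses at most $2e$ positions of each. If the two reads listed for a block coincide, they count as one read.

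\emph{Regular block} $j$ consists of the reads of length $L$ starting at $jT$ and at $jT+2e$. Its core is $[jT+2e,jT+L)$. Its two reads overlap in $L-2e\geq W$ positions, and it ends at $(j+1)T+W$. We use one of two patterns.
\begin{enumerate}
\item[(a)] If $m\geq1$, take regular blocks $0,\ldots,m-2$. Add a last block with reads $[(m-1)T,n-2e)$ and $[(m-1)T+2e,n)$. Its core is their intersection, of length $L-2e+\rho$.
\item[(b)] If $\rho>0$, take regular blocks $0,\ldots,m-1$. Add a last block with the reads of length $L$ starting at $\min\{mT,n-L\}$ and at $n-L$. Its core is $[n-L,n-2e)$, which lies in both reads because $n<mT+L+2e$.
\end{enumerate}
Both patterns are traces. In (b) the starting positions increase strictly because $n-L=(m-1)T+2e+\rho$.

Suppose that two codewords have the same multiset of regular cores and the same multiset of last cores. Match their blocks accordingly. Corresponding reads are then at distance at most $2e$, so some word is within distance $e$ of both. This produces a common erroneous trace. Hence the two multisets determine the codeword.

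Let $m'$ be the number of regular blocks per strand. If $m'\geq1$, then $n<W+(m'+2)T\leq7m'L$, so $\log_q(km')\geq h-\log_q(7L)$. By \eqref{eq:multi}, the regular cores contribute at most $km'(\lambda+\log_q(42L))$ to $\log_q|\cC|$. The $k$ last cores, of length $\ell$ say, contribute at most $k((\ell-h)^++\log_q(6n))$. Since $km'\leq N/P$ and $n\geq L$, the logarithmic terms are $O(N\log_qL/P)$.

Up to these terms, (a) gives $k(m\lambda+\rho)$ and (b) gives $k(m+1)\lambda$. Use (a) if $m\geq1$ and $\rho\leq\lambda$. Otherwise either $\rho>\lambda$, or $m=0$ and $\rho=n-W\geq P\geq\lambda$. In both cases (b) applies and gives $k\Phi_e(h)$.
\end{IEEEproof}

We can now prove the main theorem. Put
\[ \Delta=\log h+\log V(L,4e),\qquad\Gamma=\max\{|L-h|,|W-h|\}. \]

\begin{theorem}\label{thm:main}
Let $n\to\infty$ with $\limsup(\log k)/n<1$, $L=O(h)$ and $\Delta=o(\Gamma)$. The largest rate of a binary locating code, of a correcting code, and of a strong code is in each case
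\[ R^*=\frac{\Phi_0(h)}{n-\log k}+o(1). \]
When this is bounded away from zero, it is attained by strong codes with deterministic encoders and decoders that run in time polynomial in $nk$.
\end{theorem}

The condition $\Delta=o(\Gamma)$ holds whenever $e=o(h)$ and at least one of $L/h$ and $W/h$ stays away from $1$. In particular, it holds throughout \eqref{eq:regime} for $e=o(h)$.

\begin{IEEEproof}
By \eqref{eq:multi} and the bound $|\cX_{n,k}|\geq2^{nk}/k^k$, we have $\log|\cX_{n,k}|=k(n-\log k)+O(k)=\Theta(N)$. So it suffices to show that the optimal $\log|\cC|$ is $k\Phi_0(h)+o(N)$. Note that $h<n$ for large $n$, and that $\Delta=o(h)$.

\emph{Upper bound.} If $W>h$, then $\log|\cX_{n,k}|=k\Phi_0(h)+o(N)$ already. If $W\leq h$, replace $L$ by $L'=\max\{L,\lfloor h\rfloor\}$. This does not change $\Phi_0(h)$, and $L'-W\geq\Gamma-1$. Lemma~\ref{lem:upper} with $e=0$ gives the bound, with error $O(N\log h/\Gamma)=o(N)$.

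\emph{Lower bound.} We may assume $L>h$, since otherwise $\Phi_0(h)=0$. By \eqref{eq:g}, $g-h=O(\Delta)$. If $W\geq g$, then $\Phi_0(h)-\Phi_0(g)=g-h=o(n)$. If $W<g$, then $P\geq\Gamma-O(\Delta)$, and
\[ \Phi_0(h)-\Phi_0(g)\leq2n(g-h)/P=o(n). \]
If $g>L$, then $\Phi_0(g)=0$ and nothing remains to be proved. Otherwise Theorem~\ref{thm:code} gives a strong code with $\log|\cC|\geq k\Phi_0(g)-o(N)$. Its running time is polynomial because $2^L=N^{O(1)}$.
\end{IEEEproof}

For $W\leq h\leq L$ and $\lambda=L-h$, we can rewrite \eqref{eq:Phi} as
\[ \Phi_0(h)=(n-W)\frac\lambda P+\min\left\{\left(1-\frac\lambda P\right)L^*,\ \frac\lambda P(P-L^*)\right\}. \]
In the regime \eqref{eq:regime} we have $\lambda/P=R_0+o(1)$, and rounding changes $\Phi_0(h)$ by $o(n)$. This settles \eqref{eq:old}.

\begin{corollary}\label{cor:gap}
Assume \eqref{eq:regime} and $e=o(h)$. If $\log k=o(n)$, then $R^*=R_0+o(1)$. If $\log k=\kappa n$ with $0<\kappa<1$, then
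\[ R^*=\frac{1-a\gamma\kappa}{1-\kappa}R_0+\frac{\min\{(1-R_0)L^*,\ R_0(P-L^*)\}}{(1-\kappa)n}+o(1). \]
\end{corollary}

The lower bound in \eqref{eq:old} omits the second term, and the upper bound keeps only the first entry of the minimum. For example, when $\kappa=1/2$, $a=6/5$ and $\gamma=0$, those bounds are $1/3$ and $1$, while the optimal rate is $2/5$.

\begin{corollary}\label{cor:overlap}
For fixed $e$ there is a constant $c$ with the following property. If $\limsup(\log k)/n<1$ and $L>W=\lceil h+(4e+2)\log h+c\rceil$, then there are strong codes of rate $1-o(1)$ with polynomial-time encoding and decoding.
\end{corollary}
\begin{IEEEproof}
It suffices to take $L=W+1$. By \eqref{eq:g}, $g\leq W$ for a suitable $c$. Then $\Phi_0(g)=n-g=n-\log k-o(n)$, and Theorem~\ref{thm:code} applies.
\end{IEEEproof}

\section{A Constant Fraction of Errors}\label{sec:large}

When $e$ is proportional to $L$, the rate depends on $e$. We show that Lemma~\ref{lem:upper} gives the right dependence over large alphabets.

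\begin{theorem}\label{thm:large}
Fix $\gamma_0<1$. Let $q\geq2$, $W\leq\gamma_0L$ and $W\leq h\leq L-2e$. The largest correcting code and the largest strong code both satisfy
\[ \frac{\log_q|\cC|}{nk}=\frac{\Phi_e(h)}{n}+O\left(\frac1{\log q}+\frac1L\right), \]
with a constant depending only on $\gamma_0$.
\end{theorem}

In particular, let $k=1$, assume \eqref{eq:regime} with $a\gamma<1$, and let $e=\lfloor\delta L\rfloor$ with $2\delta<1-1/a$. As $n\to\infty$ and then $q\to\infty$, the optimal rate tends to
\begin{equation}\label{eq:large}
\frac{1-2\delta-1/a}{1-\gamma+2\delta}.
\end{equation}
The term $2\delta$ in the denominator appears because the channel gains by reading almost the same substring twice, with errors at opposite ends.

The proof uses two lemmas. Put $g=\lceil h+\log_q(3L2^L)\rceil$ in this section, and assume for now that $g\leq L-2e$. Let $\cG_t$ be the set of sequences of length $t$ in which windows at distinct positions agree in fewer than $g$ coordinates. Such SD sequences were counted in \cite{MY21} with the local lemma. We use the counting method of Rosenfeld \cite{Ros20}.

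\begin{lemma}\label{lem:G}
We have $|\cG_N|\geq(q/2)^N$. If $\vx\in\cG_N$, then at most $q^{(g-b)^+}$ of its windows have prescribed symbols on $b$ prescribed coordinates.
\end{lemma}
\begin{IEEEproof}
Let $\beta=q(1-1/L)\geq q/2$. We prove $|\cG_{t+1}|\geq\beta|\cG_t|$ for $t<N$ by induction. This is clear for $t<L$.

For $t\geq L$, suppose that appending a symbol to a word of $\cG_t$ gives a word outside $\cG_{t+1}$. Then its last window agrees with an earlier window on some $g$ coordinates. The word is determined, from left to right, by its prefix in $\cG_{t+1-L}$, the position of the earlier window, these $g$ coordinates, and the other $L-g$ symbols of the last window. By induction, $|\cG_{t+1-L}|\leq\beta^{1-L}|\cG_t|\leq3q^{1-L}|\cG_t|$. So there are at most $3N2^Lq^{1-g}|\cG_t|\leq q|\cG_t|/L$ such words, as required.

For the second claim, at most one window has prescribed symbols on $g$ or more coordinates. If $b<g$, add $g-b$ coordinates and sum over their values.
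\end{IEEEproof}

Say that $\vz\in\Sigma^n$ is \emph{covered} by $\vx$ if there are positions $0=p_0<\cdots<p_s=n-L$, with gaps at most $P$, such that each $\vz_{p_j+[L]}$ is within distance $2e$ of a window of $\vx$.

\begin{lemma}\label{lem:cover}
Every $\vx\in\cG_N$ covers at most $2^{O(n)}q^{n-\Phi_e(g)}$ words.
\end{lemma}
\begin{IEEEproof}
By discarding positions we may assume $p_{j+2}-p_j>P$, so $s\leq2n/P+1$. Choose $A_j\subseteq[p_j,p_j+L)$ of size $L-2e$ on which $\vz$ agrees with the corresponding window of $\vx$. Since $P\geq(1-\gamma_0)L$, there are at most $2^{n+L(s+1)}=2^{O(n)}$ choices for the $p_j$ and $A_j$. Fix one, and put
\[ \lambda=L-2e-g,\qquad\nu_j=\Big|A_j\setminus\bigcup_{i<j}A_i\Big|,\qquad w_j=\min\{\nu_j,\lambda\}. \]
Reveal $\vz$ on $A_0,A_1,\ldots$ in turn. At step $j$, the symbols on $L-2e-\nu_j$ positions of $A_j$ are already known. By Lemma~\ref{lem:G} there are at most $q^{(\nu_j-\lambda)^+}=q^{\nu_j-w_j}$ choices at this step. The $n-\sum_j\nu_j$ positions outside all the $A_j$ are free. Hence there are at most $q^{n-\sum_jw_j}$ words, and it remains to prove that
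\begin{equation}\label{eq:weights}
\sum_jw_j\geq\Phi_e(g).
\end{equation}

We may assume $\lambda>0$. Since $g\geq W$, we have $T-\lambda=g-W+4e\geq4e$. For an integer $y\geq0$ let
\[ f(y)=\lfloor y/T\rfloor\lambda+\min\{y\bmod T,\lambda\}, \]
so that $f(n-W)=\Phi_e(g)$. This is the largest number of integers $t$ with $t\bmod T<\lambda$ in an interval of length $y$. Hence $f$ is subadditive, and $f(y)\leq\lambda+(y-T)^+$.

We first observe that
\begin{equation}\label{eq:light}
c=w_{i+1}+\cdots+w_j<\lambda\quad\Longrightarrow\quad p_j-p_i\leq c+2e<L.
\end{equation}
This is trivial for $j=i$. For $j>i$ every summand equals the corresponding $\nu_l$, so
\[ c\geq|A_j\setminus[0,p_i+L)|\geq\min\{p_j-p_i,L\}-2e. \]
As $c<\lambda\leq L-2e$, this proves \eqref{eq:light}.

Split the indices $1,\ldots,s$ into consecutive groups, closing a group as soon as the sum of its weights $w_l$ reaches $\lambda$. Consider a closed group $\{i+1,\ldots,j\}$ with total weight $w$ and \emph{advance} $y=p_j-p_i$. We claim that $w\geq\lambda+y-T$. Put $c=w-w_j<\lambda$.
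\begin{enumerate}
\item If $w_j=\lambda$, then \eqref{eq:light} gives $y\leq c+2e+P=w-\lambda+T$.
\item If $w_j<\lambda$, then $w=\nu_{i+1}+\cdots+\nu_j$. By \eqref{eq:light}, $p_{j-1}<p_i+L$. So $[p_i+L,p_j+L)$ is covered by the last two windows of the group, or by its only window if $j=i+1$. Hence $w\geq y-4e\geq\lambda+y-T$.
\end{enumerate}
Since also $w\geq\lambda$, every closed group has $w\geq f(y)$.

Finally, let $c$ and $y$ be the weight and advance of the last, unclosed group, which may be empty. We have $w_0=\lambda$, and $P+y-T\leq c$ by \eqref{eq:light}. Thus $w_0+c\geq f(P+y)$. The advances of all groups sum to $n-L$, and $P+n-L=n-W$. Subadditivity of $f$ now gives \eqref{eq:weights}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:large}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, note that
\[ \Phi_e(h)-\Phi_e(g)\leq\frac{2n(g-h)}{P}=O\left(\frac n{\log q}+\frac nL\right). \]
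If $g>L-2e$, then $\Phi_e(g)=0$ and we are done. Otherwise, regard each element of $\cG_N$ as a list of $k$ strands. Say that two elements \emph{conflict} if they have a common erroneous trace. In particular, they conflict if they give the same multiset.

If $\vx'$ conflicts with $\vx$, then Lemma~\ref{lem:chain} shows that every strand of $\vx'$ is covered by $\vx$. By Lemma~\ref{lem:cover}, each $\vx$ conflicts with at most $2^{O(N)}q^{N-k\Phi_e(g)}$ elements, itself included. By Lemma~\ref{lem:G}, greedy selection gives a correcting code of size at least $2^{-O(N)}q^{k\Phi_e(g)}$. Windows of a codeword at distinct positions are at distance more than $L-g\geq2e$. So the reads can be located once the codeword is known, and the code is strong.
\end{IEEEproof}

\begin{remark}
If $\gamma\geq4\delta$, then \eqref{eq:large} is also the limiting optimal rate of locating codes. Indeed, in pattern (a) of Lemma~\ref{lem:upper}, two codewords with the same multisets of cores have a common erroneous trace in which the cores are free of errors. For a locating code they must then have the same cores in the same order. When $W\geq4e$, the cores cover all but $4e$ positions of the strand, so the bound on $\log_q|\cC|$ grows by only $O(L)$.
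\end{remark}

\begin{remark}
Some questions remain. For binary codes with $e=\delta L$, Theorem~\ref{thm:single} determines the loss only up to a constant factor, and only for small $\delta$. An exact formula for all read lengths would include the case $k=1$, $L=n$, which is the classical rate--distance problem for binary codes (see \cite{GJL26}). Theorem~\ref{thm:main} does not cover the window in which both $L$ and $W$ are within $O(\Delta)$ of $h$. Finally, Theorem~\ref{thm:large} is an existence result, and the polynomial running times of Theorem~\ref{thm:code} have large degree.
\end{remark}

\end{document}
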